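# Intensity profiles of all lasing modes in a weakly disordered medium with local gain and absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the wave equation the intensity profile of individual modes of a locally pumped random medium, in two and three dimensions and in the limit $k\ell\to\infty$. With probability tending to one, all modes that see the same net gain have the same profile in position and direction. For the first lasing mode it is the critical solution of the radiative transfer equation. For modes with higher thresholds, and for shorter-lived passive quasimodes, it is given by a nonlinear transport equation with a unique positive solution. Modes decay exponentially into both absorbing and amplifying regions, so those with high thresholds are hollow.

When a diffusive random laser is pumped by a tightly focused beam, its modes stay near the pumped spot and have exponential tails outside it [1]. Anomalously localized states were an early explanation [2]. Yamilov, Wu, Cao and Burin [3] showed numerically that reabsorption is enough. In their samples the first lasing mode differed from the passive quasimodes and decayed over the length $\ell_p=(\ell\ell_a/2)^{1/2}$, where $\ell$ is the mean free path and $\ell_a$ the absorption length. Later simulations found that local pumping can alter the modes even without reabsorption [4]. Letokhov's incoherent theory [5] predicts a threshold and one intensity distribution, and Guerin et al. [6] found that its radiative transfer version approximates the disorder-averaged first mode of a wave simulation. The same criticality condition has been used to locate the boundary of the resonance spectrum [7].

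These works leave open what an individual mode of a given sample looks like, especially a mode beyond the first. Linear transport theory cannot say, because above its critical gain it has no positive stationary solution. For chaotic scattering, the corresponding question has a conjectured answer with numerical support [8]. Matrix transport equations describe averaged transmission eigenchannels [9], and rigorous kinetic limits describe wave packets and Green's functions in media without gain [10]. Here we determine the profile of every mode in a single realization, and prove that it holds for the wave equation itself.

We take the scalar wave equation in $d=2$ (TM polarization) or $d=3$, with unit speed of light:

$$\Delta\psi+\omega^2\varepsilon\psi=0,\qquad \varepsilon=1-2hV-ih(gp-\mu_a),\qquad \omega=k+z,\qquad h=1/k.\tag{1}$$

The pump has strength $g$ and a smooth, compactly supported profile $p\ge0$. The absorption $\mu_a\geq0$ is smooth and equals a positive constant outside a bounded set. This plays the role of the absorbing layer in [3], and modes are square integrable. The disorder is $V=s\zeta$, where $s\ge0$ is smooth, compactly supported and not identically zero. The field $\zeta$ is real, centered and Gaussian, with

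$$\mathbb E\,\zeta(x)\zeta(y)=\frac{k}{2\pi|S^{d-1}|}\int R(\xi)\,e^{ik\xi\cdot(x-y)}d\xi.\tag{2}$$

Here $R$ is smooth and radial, $0<R\le1$, $R=1$ for $|\xi|\le4$, and $R=|\xi|^{-8}$ at large $|\xi|$. Scattering is then isotropic, with inverse mean free path $\mu=s^2$. The sample is $\Omega=\{s>0\}$. We let $k\to\infty$ with all profiles fixed, so the optical thickness is arbitrary. "With high probability" means with probability tending to one, and $c,C$ denote positive constants independent of $k$.

Dividing (1) by $-2k$ gives an equation $H(z)\psi=0$. By Gaussian concentration, $\|V\|_\infty\le k^{2/3}$ with probability at least $1-e^{-k^c}$. For bounded $z$, $H(z)$ then differs by $O(h^{1/3})$ from

$$A=P-\nu+V+\tfrac i2\gamma,\qquad P=-\frac{\Delta+k^2}{2k},\qquad \nu=\operatorname{Re}z,\qquad \gamma=gp-\mu_a-2\operatorname{Im}z.\tag{3}$$

We allow the net gain $\gamma$ to be any smooth function equal to a negative constant outside a bounded set.

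Write $\langle\cdot\rangle$ for the average over unit vectors $n$, and define

$$\mathcal Gu(x)=\Big\langle\int_0^\infty e^{\int_0^t(\gamma-\mu)(x+t'n)\,dt'}u(x+tn)\,dt\Big\rangle .\tag{4}$$

Its kernel is symmetric and positive. Fix a large ball $\mathcal B$ containing the sample. Removing the part $t<\epsilon$ changes $\mathcal G\mu$ by $O(\epsilon)$ and leaves a smooth kernel, so $\mathcal G\mu$ is compact on $L^2(\mathcal B)$ and on every $C^N(\mathcal B)$. Its principal eigenvalue $r=\|s\mathcal Gs\|$ is simple, with a smooth positive eigenfunction $J_0$.

For $r\le1$, put $J=J_0$ and $I=f$, where

$$n\cdot\nabla f=(\gamma-\mu)f+\mu J.\tag{5}$$

At $r=1$ we have $J=\langle f\rangle$, and this is the radiative transfer equation. For $r>1$, write $\check f(x,n)=f(x,-n)$ and use instead

$$\begin{gathered}n\cdot\nabla f=(\gamma-\mu K)f+\mu J(1-f^2),\\ I=\frac{f}{1+f\check f},\qquad q=\frac{1-f\check f}{1+f\check f},\qquad J=\langle I\rangle,\qquad K=\langle q\rangle .\end{gathered}\tag{6}$$

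In both equations $f(x-tn,n)\to0$ as $t\to\infty$. Equation (6) has the form of Eilenberger's equation in Riccati variables [11]. A *symbol* is a function $b(x,\xi)$ with all derivatives bounded, and $\operatorname{Op}b=b(x,-ih\nabla)$.

**Theorem.** Fix $\gamma$ and $\nu$.

(a) If $r<1$, there is $\delta>0$ such that, with high probability, $\|A\psi\|\ge\delta\|\psi\|$ for all $\psi$.

(b) Let $r\ge1$. For every symbol $b$ and $\epsilon>0$ there is $\delta>0$ such that, with high probability, all $\psi$ with $\|\psi\|=1$ and $\|A\psi\|\le\delta$ satisfy

$$|(\psi,\operatorname{Op}b\,\psi)-\bar b|\le\epsilon,\qquad \bar b=\frac{\int\langle b(x,n)I(x,n)\rangle\,dx}{\int J\,dx}.\tag{7}$$

(c) If $r>1$, Eq. (6) has exactly one smooth nonzero solution $f\ge0$. Moreover, any fixed neighborhood of $z$ contains, with high probability, a point $z'$ at which (1) has a mode.

Thus the coarse-grained intensity of a mode is proportional to $J(x)$. Because (b) concerns approximate solutions, it covers at once all exact modes with nearby $g$ and $z$.

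Suppose that $p>0$ somewhere in $\Omega$. At real $z$, $r$ increases strictly with $g$ from a value below one to infinity, and equals one at some $g_c$. By (a), (c) and a finite covering of the parameters, the least pump giving a nondecaying mode in a fixed window $|z|\le z_0$ tends to $g_c$, as Letokhov's theory predicts. By (b), that mode has the profile (5), while modes with threshold $g>g_c$ have the profile (6). The case $g=0$, $\operatorname{Im}z<0$ describes passive quasimodes.

The tails obey a bound that is independent of the pump. Put $\mu_t=1/\ell+1/\ell_a$, and let $\kappa\in(0,\mu_t)$ solve $\langle(\mu_t-\kappa n_1)^{-1}\rangle=\ell$. In two dimensions $\kappa^2=\ell_p^{-2}+\ell_a^{-2}$.

**Proposition.** Suppose that $\mu\le1/\ell$ and $\mu-\gamma\ge\mu_t$ on a ball $B(y,\rho)$ with $\rho\ge3\ell$, and let $0<\alpha<\kappa$. With high probability, every solution of (1) in that ball satisfies

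$$\int_{B(y,\ell)}|\psi|^2\le C_\alpha e^{-\alpha\rho}\int_{B(y,\rho)}|\psi|^2,\tag{8}$$

where $C_\alpha$ depends only on $\alpha,\ell,\ell_a$. The same holds with $\gamma$ replaced by $-\gamma$ in the hypothesis.

The proof of the theorem begins with the transport problem. Put $\sigma=\mu J$. In the scalar case $r\le1$, let $\Gamma=(\gamma-\mu)/2$ and $Q=1$. In the matrix case $r>1$, with Pauli matrices $\tau_j$, let

$$\Gamma=\tfrac12(\gamma-\mu K)\tau_3+\sigma\tau_1,\qquad Q=\begin{pmatrix}q&-2I\\-2\check I&-q\end{pmatrix}.\tag{9}$$

In both cases $2\Gamma+\mu\langle Q\rangle$ equals $\gamma$ or $\gamma\tau_3$, respectively. On the line $x+tn$, let $\mathcal E(t,t')$ be the decaying Green's function of $\partial_t-\Gamma$. In the scalar case it is causal.

In the matrix case, take any continuous $J\ge0$ and $|K|\le1$. The differential equation in (6) gives $0\le f\le C$, because $n\cdot\nabla f\le(\gamma+\mu)f$ whenever $f\ge1$. The solutions of $v'=\Gamma v$ that decay as $t\to+\infty$ and $t\to-\infty$ are proportional to $(1,-\check f)$ and $(f,1)$. Their determinant is $1+f\check f\ge1$. Hence, for bounded coefficients,

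$$|\mathcal E(t,t')|\le Ce^{-c|t-t'|},\qquad \mathcal E(\pm0,0)=(Q\pm1)/2 .$$

For smooth $\Gamma$, the variation formula $\delta\mathcal E=\mathcal E\,\delta\Gamma\,\mathcal E$ gives such a bound for all derivatives in $x$ and $n$. Integrating $\partial_t(\mathcal E^*\tau_1\mathcal E)=2\sigma\mathcal E^*\mathcal E$, and then reversing the line, gives

$$\int\mathcal E(t,0)^*\sigma\,\mathcal E(t,0)\,dt=\operatorname{diag}(\check I,I),\qquad \int\mathcal E(0,t)\,\sigma\,\mathcal E(0,t)^*dt=\operatorname{diag}(I,\check I).\tag{10}$$

In the scalar case the right sides are $\check I$ and $I$, by (5).

To solve (6), replace $J$ and $K$ in the differential equation by $J_\epsilon+\epsilon$ and $K_\epsilon$, where the subscript denotes convolution with an even nonnegative mollifier. The map from the old to the new pair $(J,K)$ is continuous and compact on $\{0\le J\le C,\ |K|\le1\}\subset C(\mathcal B)^2$. Schauder's theorem gives a fixed point.

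Its derivatives are bounded uniformly in $\epsilon$. An $x$-derivative $\partial^mQ$ of order $m$ equals $2\int\mathcal E(0,t)\,\partial^m\Gamma\,\mathcal E(t,0)\,dt$ plus integrals of products of lower derivatives. Write

$$\partial^m\Gamma=u-n\cdot\nabla u,\qquad u=\int_0^\infty e^{-t}\partial^m\Gamma(x+tn)\,dt .$$

Integration by parts bounds the first term in $L^j(dx\,dn)$ by $C\|u\|_j$. The map $\partial^m\Gamma\mapsto u$ is bounded on $L^\infty$, and its multiplier $(1-in\cdot\xi)^{-1}$ has angular mean square $O(1/|\xi|)$. Splitting frequencies and interpolating gives, for $2\le j<\infty$ and any $\theta>0$,

$$\|u\|_j\le\theta\|\Gamma-\Gamma_\infty\|_{W^{m,j}}+C_\theta\|\Gamma-\Gamma_\infty\|_{W^{m-1,j}},$$

where $\Gamma_\infty$ is the value at infinity. Induction on $m$ bounds all Sobolev norms, so a subsequence converges to a smooth solution.

If this limit were zero, we would have $K\to1$ and $J\ge(1-o(1))\mathcal G\sigma$ on $\mathcal B$. Then

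$$\int J_0\sigma\ge\int(\mu J_0)_\epsilon J\ge(r-o(1))\int J_0\sigma ,$$

which contradicts $r>1$. So the limit is nonzero, and $J>0$ everywhere. Uniqueness is proved below; until then we use any such solution.

In all cases $f(x,\cdot)$ is nonconstant for $x$ in some open set $\Omega_*\subset\Omega$. Indeed, at a point of $\bar\Omega$ that maximizes $x_1$, no light arrives from the side of larger $x_1$, although $J>0$.

For a matrix symbol $B$, define

$$\mathcal LB(x)=\Big\langle\int\mathcal E(t,0)^*B(x+tn,n)\,\mathcal E(t,0)\,dt\Big\rangle .\tag{11}$$

The operator $\mathcal TB=\mathcal L(\mu B)$ is compact on $C^N(\mathcal B)$, for the same reason as $\mathcal G\mu$.

**(I)** *Let $r\ge1$. If $\int\langle\operatorname{tr}[B\operatorname{diag}(I,\check I)]\rangle dx=0$, then $\mathcal LB=(1-\mathcal T)B_1$ for some $B_1\in C^N(\mathcal B)$.*

By (10), $\mathcal T$ fixes $J$ times the identity and preserves the functional $\int\sigma\operatorname{tr}B$. Also by (10), this functional vanishes on the given $\mathcal LB$. By the Fredholm alternative, it suffices to show that the fixed space of $\mathcal T$ is one-dimensional. In the scalar case this is the simplicity of $r$.

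In the matrix case, take a Hermitian fixed point $B$. Subtract a multiple of $J$ so that $B\ge0$ on $\bar\Omega$ and $B(x)e=0$ for some $x\in\bar\Omega$ and $e\ne0$. Apply (11) with $(n,t)$ and with $(-n,-t)$. At each $y=x+tn\in\Omega$ with $t>0$, the matrix $B(y)$ annihilates the orthogonal vectors

$$[e_1-f(x,n)e_2]\,(1,-\check f(y,n)),\qquad [f(x,n)e_1+e_2]\,(\check f(y,n),1).$$

The two brackets cannot both vanish, so $B$ is singular throughout $\Omega$. Repeat the argument from a point $x\in\Omega_*$. There $f(x,\cdot)$ takes an interval of values, so for some $n$ neither bracket vanishes, and $B(y)=0$. Repeating it once more from $y$, with arbitrary $e$, gives $B=0$ on $\Omega$. Hence $B=\mathcal TB=0$, which proves (I).

We next replace the random potential by a deterministic operator. Expand $\zeta$ in real functions $\zeta_j$ with independent standard normal coefficients. Let $l_j$ be the creation operators on the full Fock space, so that $l_i^*l_j=\delta_{ij}$. Put

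$$L_0=\sum_j\zeta_j\otimes l_j,\qquad L=sL_0,$$

and let $a$ be $A$ with $V$ replaced by $L+L^*$. These Fock operators commute with functions of $x$. For $B$ acting on $L^2(\mathbb R^d)$, we have $L_0^*BL_0=\mathbb E[\zeta B\zeta]=:\mathcal S(B)$. By (2),

$$\mathcal S(\operatorname{Op}b)=\operatorname{Op}\frac{k}{2\pi|S^{d-1}|}\int R(\xi-\xi')\,b(x,\xi')\,d\xi'.\tag{12}$$

With $\Lambda=(1+P^2)^{-1/4}$, this gives $\|L_0\|^2\le Ck$ and $\|\Lambda L_0\|^2\le C\log k$.

We use the following theorem of Bandeira, Cipolloni, Schröder and van Handel [12]. Let $X=X_0+\sum_j\mathsf g_jX_j$ be a self-adjoint $D\times D$ matrix with independent standard normal $\mathsf g_j$. Let $X_F$ be obtained by substituting $l_j+l_j^*$ for $\mathsf g_j$. Put

$$\sigma_X^2=\Big\|\sum_j X_j^2\Big\|,\qquad v_X=\sup_{\sum\lambda_j^2=1}\Big\|\sum_j\lambda_jX_j\Big\|_{\rm HS}.$$

With probability at least $1-e^{-t^2}$, the spectra of $X$ and $X_F$ are within Hausdorff distance $C(v_X\sigma_X)^{1/2}(\log D)^{3/4}+Cv_Xt$.

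**(II)** *Let $Z$ be a block operator made of uniformly bounded deterministic blocks and at most two terms $\Lambda V\Lambda$, and let $Z_F$ be its Fock version. With probability at least $1-e^{-k^c}$, the infima of $\|Zx\|$ and $\|Z_Fx\|$ over unit vectors differ by at most $h^{c_0}$, for a fixed $c_0>0$.*

The part of $\zeta$ with $|\xi|\le h^{3/4}$ in (2) has variance $O(h^{1/2})$. It can be dropped from both operators at a cost $h^{1/8}$. For the remainder, $\sigma_X^2\le C\log k$. A normalized combination of its $\zeta_j$ has squared $L^2$ norm at most $Ck^{1-d}$, and multiplication by $s$ moves only $O(h^\infty)$ of it to $|\xi|<h^{3/4}/2$. Therefore

$$v_X^2\le Ck\sup_{|\xi|\ge h^{3/4}/2}\int\Lambda^2(\xi')\Lambda^2(\xi'+\xi)\,d\xi'+O(h^\infty).$$

The integral of $\Lambda^4$ is $O(h)$, and only $O(h^{9/8})$ of it lies outside the shell $||\xi'|-1|\le h^{7/8}$. If both $\xi'$ and $\xi'+\xi$ lie in the shell, the cosine of the angle between $\xi'$ and $\xi$ is confined to an interval of length $Ch^{1/8}$. This is a fraction at most $Ch^{1/16}$ of all directions. Cauchy–Schwarz gives $v_X^2\le Ch^{1/32}$.

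Now consider

$$X=\begin{pmatrix}\epsilon&Z^*\\Z&-\epsilon\end{pmatrix}.$$

It has no spectrum in $(-\epsilon,\epsilon)$, and its least positive spectral point is $(\epsilon^2+\inf\|Zx\|^2)^{1/2}$. Since $1_\Omega\Lambda^21_\Omega$ has Hilbert–Schmidt norm at most $k^C$, the random term can be compressed to a subspace of dimension $k^C$ with error $O(h)$. Round the spectrum of the deterministic term to multiples of $h$. The random term then acts within an invariant subspace of dimension $k^C$. The quoted theorem, with $\epsilon$ and $1/t$ small powers of $h$, proves (II).

We will often use this consequence:

**(II′)** *Suppose a uniformly bounded deterministic form satisfies $(x,Bx)\ge(\log k)^{-2}$ on all unit Fock vectors with $\|Z_Fx\|\le h^{c_0/4}$. Then, with high probability, it is positive on the kernel of $Z$.*

To see this, append the row $h^{c_0/3}(B+\|B\|)^{1/2}$ to $Z$ and apply (II).

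To analyze $a$ we use the standard semiclassical calculus [13], whose estimates involve finitely many derivatives of the symbols. Call

$$X=\int\operatorname{Op}(c_t)\,e^{-itP}dt$$

a *ray operator* if $c_t$ is supported in $\frac12\le|\xi|\le2$, and $c_t$ and $\partial_tc_t$ ($t\neq0$) are symbols whose derivatives decay exponentially in $|t|$. We regard $c_t(x,\xi)$ as a kernel from $x-t\xi$ to $x$. Since $P$ is quadratic, conjugation by $e^{-itP}$ transports symbols along these lines, with corrections $O(h)$ that grow polynomially in $t$. Hence adjoints and products of ray operators, and their products with $\operatorname{Op}b$, are ray operators up to $O(h^2)$ in norm. Their kernels compose as integral operators on each line, up to $O(h)$.

Insert a ray operator in (12) and set $\tau=kt$. The $\xi'$ integral has the nonstationary phase $\tau(\xi'^2-1)/2$, so it decays rapidly in $\tau$. We may therefore replace $c_{h\tau}$ by $c_{\pm0}$. If the kernel is continuous at $t=0$, the $\tau$ integral gives a delta function on the unit sphere, and

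$$\mathcal S(X)=\operatorname{Op}\langle R(\xi-n)\,c_0(x,n)\rangle+O(h).\tag{13}$$

If the kernel jumps, $c_0$ is the mean of the two limits, and the jump adds a principal value integral. Applying (13) to $X^*X$ shows that $XL_0$ is bounded. It is $O(h^{1/2})$ if the kernel vanishes for $|\xi|=1$.

Define the real radial symbol $\varrho$ and the operator $M$ by

$$\varrho(|\xi|)=\frac1{\pi|S^{d-1}|}\,\mathrm{p.v.}\!\int\frac{R(\xi-\xi')}{\xi'^2-1}d\xi',\qquad M=(P-w+i\Gamma)^{-1},\qquad w=\nu+\varrho(1)\mu .$$

Let $\chi(|\xi|)$ be a cutoff equal to one near $|\xi|=1$. Let $X$ have kernel $i\chi\,\mathcal E\exp(i\int w)$, with $\mathcal E$ constructed on the line $x+t\xi$. The identity

$$[P,\operatorname{Op}c]=-i\operatorname{Op}(\xi\cdot\nabla_xc)+O(h)$$

and an integration by parts in $t$ give

$$(P-w+i\Gamma)\big(X+(1-\chi)P^{-1}\big)=1+O(h).$$

The operator $P-w+i\Gamma$ equals its transpose, so it is invertible. Thus $M=X+(1-\chi)P^{-1}+M\,O(h)$. The operators $M$, $ML_0$ and $M^*L_0$ are uniformly bounded. So is $\Lambda^{-1}M\Lambda^{-1}$, by the resolvent identity.

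It follows that

$$\mathcal S(M)=\operatorname{Op}\big[\varrho+\tfrac i2\langle R(\xi-n)Q\rangle\big]+O(h^{1/2}).$$

A symbol that vanishes on $|\xi|=1$ gives an operator $O(h^{1/2})$ when multiplied by $\Lambda$. Hence, with $\Sigma=\mu[\varrho(1)+\frac i2\langle Q\rangle]$,

$$\|(L_0^*ML-\Sigma/s)\Lambda\|=O(h^{1/2}).\tag{14}$$

In products of two factors $M$ or $M^*$, we may replace $M$ by $X$ and use (13), with error $O(h^{1/2})$. Vectors produced by ray operators are concentrated in $|\xi|\le2$, where $R(\xi-n)=1$. On such vectors

$$L^*M^*\operatorname{Op}(B)\,ML=\mu\,\mathcal LB+O(h^{1/2}).\tag{15}$$

Put $Y=1_\Omega J^{-1/2}L_0$, so that $L=\sqrt\sigma\,Y$. By (10), (13), $R\le1$ and the sharp Gårding inequality,

$$\|\sqrt\sigma MY\|^2,\ \|\sqrt\sigma M^*Y\|^2\le\min(r,1)+Ch^{1/2}.\tag{16}$$

Let $\mathbf a=a$ in the scalar case. In the matrix case let $\mathbf a=\operatorname{diag}(a,a^*)$, a doubling analogous to Hermitization [14]. The definitions give $\mathbf a=M^{-1}+\Sigma+L+L^*$. This yields a Fock-space factorization of the kind used by Lehner [15]:

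$$\mathbf a=(1+L^*M)\,M^{-1}(1+ML)+\Sigma-L^*ML.\tag{17}$$

We can now find the structure of the modes. Suppose $a\psi=u+v$, and let $M_0=(P-im)^{-1}$ with $m$ a large constant. Then

$$\psi=M_0\big[u+v-(L+L^*)\psi+O(1)\psi\big].$$

By the preceding estimates, $\mathcal S(M_0)$ is bounded and $\|L_0^*M_0\|^2\le C/m$. Apply $L_0^*$ and absorb the term containing $L^*\psi$; then apply $\Lambda^{-1}$. This gives

$$\begin{aligned}\|L_0^*\psi\|&\le C(\|\psi\|+\|u\|)+C\sqrt{\log k}\,\|\Lambda v\|,\\ \|\Lambda^{-1}\psi\|&\le C\sqrt{\log k}\,(\|\psi\|+\|u\|+\|\Lambda v\|).\end{aligned}\tag{18}$$

Call $\psi$ a *Fock mode* if $\|\psi\|=1$, $\|u\|\le\delta$ and $\|\Lambda v\|\le h^{c}$ for a fixed $c>0$. Write $\approx$ for equality up to $C(\delta+h)^{c'}$, for some $c'>0$.

Let $\Psi_0$ be $\psi$ in the scalar case and $(\psi,0)$ in the matrix case. The vector $\eta=-(Y^*+\Sigma/\sqrt\sigma)\Psi_0$ is bounded, by (18). We have the exact identity

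$$M\mathbf a\Psi_0=\Psi_0+ML\Psi_0-M\sqrt\sigma\,\eta .$$

Using it directly, and again after applying $Y^*$ and (14), we get

$$\Psi_0\approx-ML\Psi_0+M\sqrt\sigma\,\eta,\qquad \eta\approx U^*\eta,\qquad U=-\sqrt\sigma M^*Y.\tag{19}$$

If $r<1$, (16) and (19) give in turn $\eta\approx0$, $\sqrt\sigma\psi\approx0$ and $\psi\approx0$. So no Fock mode exists for small $\delta$ and $h$.

If $r\ge1$, then $U$ is a contraction up to $O(h^{1/2})$. Expanding $\|U\eta-\eta\|^2$ shows that $\eta\approx U\eta$. The vector $\tilde\Psi=-M^*Y\eta$ therefore satisfies

$$\sqrt\sigma\,\tilde\Psi\approx\eta,\qquad \tilde\Psi\approx-M^*L\tilde\Psi .$$

In the matrix case, the relation $\Gamma\tau_1+\tau_1\Gamma=2\sigma$ gives

$$M\sigma M^*=i(FM^*-MF),\qquad F=-\tau_1/2 .$$

In the scalar case take $F=\operatorname{Op}[\chi f(x,\xi/|\xi|)]$. By (5), the two sides then have the same kernel at $|\xi|=1$, so the identity holds up to $O(h^{1/2})$ after multiplication by $L$. In both cases, substitution in (19) shows that $\Psi'=\Psi_0-iF\tilde\Psi$ satisfies

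$$\Psi'\approx-ML\Psi'+iM[F,L]\tilde\Psi.\tag{20}$$

**(III)** *For $r\ge1$, every Fock mode is, up to $\approx$, the first component of a bounded vector $\Psi$ with $\Psi\approx-ML\Psi$.*

In the matrix case $[F,L]=0$. Since $\tau_2M^*\tau_2=M$, the vector $\Psi=\tau_2\tilde\Psi$ satisfies $\Psi\approx-ML\Psi$. By (20), so does

$$\Psi'-\tfrac12\Psi=(\psi-\Psi_1,\,0).$$

Now $\Sigma_{21}=-i\sigma$, so $\eta_2=i\sqrt\sigma\psi$ and $\sqrt\sigma\,\Psi_1\approx-i\eta_2=\sqrt\sigma\psi$. Since $ML=MY\sqrt\sigma$, it follows that $\psi\approx\Psi_1$.

In the scalar case we show that $\eta\approx0$. The kernel of $M^*$ is one-sided, so a product containing $M^*$ twice has a kernel that vanishes at $t=0$. By (13), every vector $MF_1Lu$ is then approximately orthogonal to every vector $F_2M^*Lu'$, for pseudodifferential $F_1,F_2$ and bounded $u,u'$. Hence $(\Psi',F_2\tilde\Psi)\approx0$ for every such $F_2$.

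The inner product of the two terms on the right of (20), weighted by $\sigma$, has exactly this form by (13). It is therefore negligible. Also $\|\sqrt\sigma ML\Psi'\|^2\approx\|\sqrt\sigma\Psi'\|^2$, by (10) and (15). Taking weighted norms in (20) leaves

$$0\approx\|\sqrt\sigma M[F,L]\tilde\Psi\|^2\approx\int\mu\,\Big\langle\check f\,\big\|f(x,n)\tilde\Psi(x)-(F\tilde\Psi)(x)\big\|^2\Big\rangle dx,$$

where the last step is (13) and the inner norm is that of Fock space. On compact subsets of $\Omega_*$, $f$ varies with $n$ while $F\tilde\Psi$ does not. There the integrand is at least $c\|\tilde\Psi(x)\|^2$. For a nonzero bump $b\ge0$ in $\Omega_*$ we obtain

$$0\approx(\tilde\Psi,b\tilde\Psi)\approx(\tilde\Psi,\mu\,(\mathcal Gb)\,\tilde\Psi)\ge c\|s\tilde\Psi\|^2 .$$

Thus $\eta\approx0$, and (19) proves (III) with $\Psi=\psi$.

Now take $B=\operatorname{diag}(b-\bar b,0)$, or $B=b-\bar b$ in the scalar case. By (III), (15) and (I),

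$$(\psi,(\operatorname{Op}b-\bar b)\psi)\approx(\Psi,\mu\,\mathcal LB\,\Psi)=(\Psi,\mu(B_1-\mathcal TB_1)\Psi)\approx0.\tag{21}$$

The last step is (15) applied to $\mu B_1$. This proves (7) for Fock modes.

To return to the random medium, apply (II′) with $x=(\Lambda^{-1}\psi,u)$ and $Zx=\Lambda(A\psi-u)$. For real $b$, use the forms

$$\tfrac\epsilon2\|\psi\|^2\pm\operatorname{Re}(\psi,(\operatorname{Op}b-\bar b)\psi)+C_1\|u\|^2 .$$

By (18), a unit Fock vector with small $Z_Fx$ has $\|\psi\|+\|u\|\ge c(\log k)^{-1/2}$. If $\|u\|/\|\psi\|$ is small, (21) applies. Otherwise the last term dominates, once $C_1$ is large. So the hypothesis of (II′) holds, and (b) follows. The form $C_1\|u\|^2-\|\psi\|^2$ gives (a) in the same way.

Part (c) requires three further facts, all for $r>1$. The first is that *Fock modes with $\delta=0$ exist*. Let $\Psi^{(0)}$ be a fixed bump in $\Omega$ times the Fock vacuum, and put $\Psi^{(j)}=(-ML)^j\Psi^{(0)}$. By (10) and (15), $\|\sqrt\sigma\Psi^{(j)}\|^2$ changes by $O(h^{1/2})$ at each step. It stays of order one for $j\le N=\lfloor k^{1/4}\rfloor$. These vectors lie in different Fock levels, so $\Psi=\sum_{j=1}^N\Psi^{(j)}$ has norm of order $N^{1/2}$. The sum telescopes:

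$$M^{-1}(1+ML)\Psi=L(\Psi^{(N)}-\Psi^{(0)}).$$

By (14) and (17), $\|\Lambda\mathbf a\Psi\|\le h^{1/10}\|\Psi\|$. Since $a^*$ is the complex conjugate of $a$, the larger component of $\Psi$, conjugated if necessary, gives a Fock mode. By (II), with high probability $\Lambda H(z)\Lambda$ has lower bound at most $h^{c_2}$, for some $c_2>0$.

This also proves uniqueness in (6). By (21), two solutions must have proportional profiles, $\tilde I=tI$. Equation (6) gives

$$n\cdot\nabla q=2\sigma(I-\check I),\qquad 1-q^2=4I\check I .$$

Hence $1-\tilde q=t^2(1-q)$ and $1-\tilde q^2=t^2(1-q^2)$. In $\Omega$, where $q<1$, these force $\tilde q=q$ and $t=1$. The two solutions thus have the same coefficients $\mu J$ and $\mu K$, and they coincide.

The second fact is that *Fock modes with $\delta=0$ at detunings $\nu'$ and $\nu'+\lambda$, with $\lambda=\pm(\log k)^{-4}$, have overlap $O(h^c)$*. For their overlap, (15) holds with an extra factor $e^{i\lambda t}$ in (11). This defines operators $\mathcal L_\lambda$ and $\mathcal T_\lambda$, the latter compact and entire in $\lambda$.

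For large real $\lambda$, the $L^2$ norm of $\mathcal T_\lambda$ tends to zero. Indeed, its kernel is approximated by finite sums of terms $u(x)e^{\pm i\lambda|x-y|}u'(x-y)u''(y)$, with $u'$ smooth and supported away from zero. For $d\ge2$, the Fourier transform of $e^{i\lambda|x|}u'(x)$ tends to zero uniformly. The analytic Fredholm theorem then gives

$$\|(1-\mathcal T_\lambda)^{-1}\|_{C^N\to C^N}\le C|\lambda|^{-C}$$

for small $\lambda\ne0$. Repeat (21) with $B=\operatorname{diag}(1,0)$ and $B_1=(1-\mathcal T_\lambda)^{-1}\mathcal L_\lambda B$. Only a power of $\log k$ is lost, which proves the claim.

Now let $A',A''$ be the operators at these two detunings, and define

$$Z(\Lambda^{-1}\psi',\Lambda^{-1}\psi'')=\big(\Lambda A'\psi',\ \Lambda A''\psi'',\ h^{c_1}(\psi'-\psi'')\big),$$

with $c_1>0$ much smaller than $c_0$, $c_2$ and $1/3$. The overlap bound and (18) bound $Z_F$ from below. Applying (II) on a grid of detunings with spacing $h$, we get with high probability, for all $\nu'$ in a bounded interval,

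$$\|Zx\|\ge c\,h^{c_1}(\log k)^{-1/2}\|x\|.\tag{22}$$

The third fact is a *polynomial bound on $G=H(z')^{-1}$*. It is obtained by spectral averaging of fractional moments, as in [16], with reciprocity replacing a sign condition on the gain. Choose $0\le\varphi_0\in C_c^\infty(\Omega)$ so large that $\gamma-2\varphi_0$ has $r<1$. This is possible by dominated convergence in (4). By (a), with high probability $\|V\|_\infty\le k$ and $\|(H(z')-i\varphi_0)^{-1}\|\le C$ throughout a small disc about $z$. Call this event $\mathcal A$. We claim that, uniformly in the disc,

$$\mathbb E\big[1_{\mathcal A}\|G\|^{1/2}\big]\le k^C.\tag{23}$$

Write $G=M_0+G_1$, where $G_1=M_0(-W+WGW)M_0$ and $W=H-M_0^{-1}$. On $\mathcal A$, $\|W\|\le Ck$. For $d\le3$ the kernel of $M_0$ lies in $H^{1/4}$, with norm at most $k^C$. So $G_1(x,y)$ is Hölder continuous with exponent $1/4$ and constant $k^C(1+\|G\|)$. Let $m_1$ be its maximum modulus on $(\operatorname{supp}\varphi_0)^2$. The resolvent identity with $H-i\varphi_0$ gives $\|G\|\le C(1+m_1)$.

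Cover $\operatorname{supp}\varphi_0$ by polynomially many smooth bumps $\varphi_i\geq0$, whose width and height are a sufficiently high power of $h$. If $m_1\ge1$, then $G_1$ varies by at most $m_1/10$ over the pair of bumps nearest its maximum. Reciprocity, $G(x,y)=G(y,x)$, gives

$$\operatorname{tr}(G\varphi_iG\varphi_j)=\iint G(x,y)^2\varphi_i(y)\varphi_j(x)\,dx\,dy .$$

For that pair, the modulus is at least $k^{-C}m_1^2-k^C(1+m_1)$. By polarization,

$$\|G\|^2\le k^C\big(1+\max_\varphi|\operatorname{tr}(G\varphi)^2|\big),$$

where $\varphi$ runs over $\varphi_0$, $\varphi_0+\varphi_i$ and $\varphi_0+\varphi_i+\varphi_j$.

Fix such a $\varphi$. Since $R$ decays only as a power, we can write $V=V'+t\varphi$, with $t$ Gaussian, independent of $V'$, and of density at most $k^C$. Condition on $V'$, and suppose that some value $t_0$ lies in $\mathcal A$. Then $\varphi^{1/2}(H_{t_0}-i\varphi)^{-1}\varphi^{1/2}$ has nonzero eigenvalues $e_j$ with $\sum|e_j|^2\le k^C$. Lidskii's theorem gives

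$$\operatorname{tr}(G\varphi)^2=\sum_j\big[e_j^{-1}+i+(1+hz')^2(t-t_0)\big]^{-2}.$$

On $\mathcal A$ we have $|t-t_0|\le Ck$. At most $k^C$ terms have a pole within $O(k)$ of this range, and the rest sum to at most $k^C$. A double pole raised to the power $1/4$ is integrable. Integrating over $t$ and summing over $\varphi$ proves (23).

We finish (c) by passing from approximate to exact modes, in the spirit of Tang and Zworski [17]. Suppose that a small disc about $z$ contains no mode. Then $G$ is analytic there, since $H$ is Fredholm of index zero. By (23), Markov's probability inequality and subharmonicity, with high probability $\|(\Lambda H\Lambda)^{-1}\|\le k^C$ on a smaller disc.

By the first fact, there is a unit vector $u$ for which $\phi(t)=(\Lambda H(z+t)\Lambda)^{-1}u$ has $\|\phi(0)\|\ge ck^{c_2}$. On a short real interval, $\phi$ is within distance one of a polynomial of degree $C\log k$. Let $t_*$ maximize $\|\phi\|$ on that interval. Markov's inequality for derivatives of polynomials gives, for a suitable sign of $\lambda$,

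$$\|\phi(t_*+\lambda)-\phi(t_*)\|\le C(\log k)^{-2}\|\phi(t_*)\| .$$

The pair $x=(\phi(t_*),\phi(t_*+\lambda))$ contradicts (22). This completes the proof of the theorem.

For the proposition, modify $s$ and $\gamma$ outside $B(y,\rho-\ell)$ so that its hypotheses hold everywhere. Then $\mathcal G\mu\le1/(\ell\mu_t)$, so $r<1$. Choose $\alpha<\alpha'<\kappa$ and a unit vector $e$. Let $\|\cdot\|_E$ be the $L^2$ norm on a large ball with weight $E=\exp[\alpha'e\cdot(x-y)]$. By (4),

$$\mu E^{\mp1}\mathcal GE^{\pm1}\le r':=\ell^{-1}\langle(\mu_t-\alpha'n_1)^{-1}\rangle<1 .$$

So (13) bounds both $ML$ and $L^*M$ by $\sqrt{r'}+o(1)$ in this norm. Taking $\chi$ supported close to $|\xi|=1$, the ray representation bounds $M$ by a constant depending only on $\alpha'$ and $\mu_t$.

Let $a\psi=u+v$, with $u$ supported in the large ball and $\Lambda v$ polynomially small. Put $\phi=-(L^*+\Sigma)\psi$. The derivation of (19) gives, up to polynomially small errors,

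$$\psi=-ML\psi+M(\phi+u),\qquad \phi=-L^*M(\phi+u).$$

Hence $\|\psi\|_E\le C_\alpha\|u\|_E+o(1)\|u\|$, and (II′) transfers this bound to $A^{-1}$.

Now let $\psi$ solve (1) in $B(y,\rho)$. Let $\theta$ be a cutoff equal to one on $B(y,\rho-2\ell)$ and supported in $B(y,\rho-\ell)$. Up to $O(h^{1/3})$, we have $A\theta\psi=[P,\theta]\psi$. The interior gradient estimate bounds this source by $C\|\psi\|_{L^2(B(y,\rho))}$. Divide its supporting shell into a bounded number of sectors, and for each choose $e$ so that $E\le Ce^{-\alpha\rho}$ on it. Summing over sectors gives (8). Complex conjugation reverses the sign of $\gamma$, which proves the last assertion.

These results extend the picture of [3] in three ways.

First, Eq. (8) assumes nothing about the medium outside the ball. The exponential tail therefore holds for every lasing mode at any pump level, even when the gain inside the spot is saturated, provided the absorber is not. The constant $\kappa$ is the decay constant of the linear transport equation in a uniform absorber. In two dimensions it reduces to $1/\ell_p$ when $\ell_a\gg\ell$.

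Second, both (5) at $r=1$ and (6) imply

$$\nabla\cdot\langle nI\rangle=\gamma J .$$

The profile thus determines the net gain. A passive quasimode sees $-\mu_a$ plus a constant, whereas a lasing mode sees $gp-\mu_a$. Under local pumping, their profiles must differ as $k\ell\to\infty$, with or without reabsorption. The coincidence found in [3] for a nonabsorbing sample at $k\ell\simeq13$ does not persist in this limit.

Third, the bound (8) also applies inside the pumped spot, with the unsaturated gain length in place of $\ell_a$. A mode whose threshold is high enough that $1/\kappa$ is much smaller than the spot is exponentially weak at the center. It is concentrated near the rim.

A formal gradient expansion, which we do not claim as a theorem, shows how this shape develops. Setting $f\simeq\tan(\vartheta/2)$ in (6) gives

$$\nabla\cdot\frac{\ell}{d}\nabla\vartheta+\gamma\sin\vartheta=0,\qquad J\propto\sin\vartheta ,$$

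an equation of Usadel's type [11]. Near the first threshold $\vartheta$ is small, and this is Letokhov's diffusion equation. At higher gain $\vartheta$ approaches $\pi$ in the center of the spot, and the intensity moves outward.

The proofs assume scalar waves, smooth profiles and isotropic Gaussian scattering, with $k\ell\to\infty$ at fixed optical thickness. They describe the envelope of a mode rather than its speckle or exact frequency, and they give no useful error bound at $k\ell\simeq13$. Gain saturation is covered only by the tail estimate.
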